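\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[numbers]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\DeclareMathOperator*{\E}{\mathbb E}
\newcommand{\emp}{\varnothing}
\newcommand{\zo}{\{0,1\}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Optimal Correlated Equilibria in Extensive-Form Games:\\ A Direct Proof of the Parameterized Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the computation of optimal \emph{normal-form coarse correlated equilibria (NFCCE)}, \emph{extensive-form coarse correlated equilibria (EFCCE)}, and \emph{extensive-form correlated equilibria (EFCE)}. Zhang, Farina, Celli, and Sandholm showed that, in a timeable game with branching factor $b$, depth $d$, and information complexity $k$, these are given by linear programs of size $O^*((b+1)^k)$, $O^*((b+d-1)^k)$, and $O^*((bd)^k)$, respectively. Their proof builds a mediator-augmented game for each concept and applies the theory of team belief DAGs to it. We give a short, self-contained proof that needs neither. We attach to each information set a small set of sequences, its \emph{window}, on which a pure strategy is determined by the longest member it plays. A single argument, carried out in the original game, then covers all three concepts. It also yields their bounds on the size of the correlation DAG.
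\end{abstract}

\section{Introduction}

A mediator who privately recommends actions can steer players to outcomes that independent play cannot sustain~\cite{Aumann}. In an extensive-form game, how much the mediator can achieve depends on when a player may stop listening. She may have to decide before play starts (NFCCE~\cite{Moulin}), on reaching a decision point (EFCCE~\cite{FBS}), or after hearing the recommendation there (EFCE~\cite{vSF}). An equilibrium of one of these kinds is \emph{optimal} if it maximizes a given linear objective, such as social welfare.

Optimal equilibria can be found in polynomial time in two-player games without chance~\cite{vSF,FBS} and, more generally, in triangle-free games~\cite{FS}. For arbitrary games the associated threshold problems are NP-complete~\cite{vSF,FBS,Cheval}. \citet{ZFCS} showed that the difficulty is controlled by the \emph{information complexity} $k$, which measures how much private information is in play at once. Their main theorem (Theorem~4.7 of the current arXiv version) bounds the size of a representation called the \emph{correlation DAG} by $O^*((b+1)^k)$ for NFCCE, $O^*((b+d-1)^k)$ for EFCCE, and $O^*((bd)^k)$ for EFCE. Linear programs of these sizes follow. Here $O^*$ hides factors polynomial in the size of the game.

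Their argument has three stages. First, each solution concept is encoded in its own augmented game, in which the mediator is a player with imperfect recall. Second, the mediator's strategy space is described by the \emph{team belief DAG} of \citet{ZFS}, whose correctness is a separate theorem (see \citet{Carminati} for a recent account). Third, the beliefs in that DAG are counted, one concept at a time. The other derivations that we know of also pass through such a DAG. The conference version of~\cite{ZFCS} builds one over ``trigger histories'', and \citet{ZSmed} recover it within a broader framework of mediated games.

\paragraph{Contributions and paper structure}
We reprove this theorem, with the same parameters and for any number of players.
\begin{itemize}
\item[-] \emph{A direct proof.} In Section~\ref{se:main} we write the linear program in the original game, with no augmented game, beliefs, or DAG. Its main variables are distributions over the values of a few sequence-form coordinates, one distribution per public state. The solution concept only decides which coordinates are kept. The proof cites no outside result, and it returns the equilibrium as an explicit distribution (Theorem~\ref{th:main}).
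\item[-] \emph{The original inequality.} In Section~\ref{se:dag} we show that the same count bounds the correlation DAG itself (Theorem~\ref{th:dag}). This recovers the theorem in the form stated in~\cite{ZFCS}. The algorithm does not depend on that section.
\end{itemize}
The closest earlier construction is the tree decomposition of \citet{ZStree} for team games. Table~\ref{ta:compare} compares the approaches, and Section~\ref{se:discussion} says what we take from each. We do not revisit the other results of~\cite{ZFCS}, which concern public actions, hardness, and column generation.

\begin{table}[ht]
\centering\small
\begin{tabular}{lllll}
\toprule
\textbf{Approach} & \textbf{Setting} & \textbf{Auxiliary game} & \textbf{Local state} & \textbf{Relies on}\\
\midrule
\cite{ZStree} & team games & none & set of reached nodes & junction tree theorem\\
\cite{ZFCS} & all three concepts & one per concept & mediator's belief & team belief DAG theorem\\
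This paper & all three concepts & none & at most $k$ sequences & ---\\
\bottomrule
\end{tabular}
\caption{Ingredients of the proofs.}\label{ta:compare}
\end{table}

\section{Preliminaries}\label{se:prelim}
This section fixes notation. The model and the parameters are those of~\cite{ZFCS}.

\subsection{Extensive-Form Games}
A game $\Gamma$ is played by $n$ players and chance on a tree with $N$ nodes and depth $d$. At a leaf $z$, player $i$ receives $u_i(z)$, and $p(z)$ is the product of the chance probabilities on the path to $z$. Each player's decision nodes are partitioned into \emph{infosets}. An infoset $I$ has action set $A_I$, and $b:=\max_I|A_I|$. Players who never move can be ignored, so $n\le N$. The game is \emph{timeable}: every infoset lies within one layer of the tree. We write $h\preceq h'$ if $h$ is $h'$ or an ancestor of it. For sets of nodes, $\preceq$ means that the relation holds for some choice of members.

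The \emph{sequence} $\sigma_i(h)$ lists the infoset--action pairs of player $i$ strictly above $h$. Players have \emph{perfect recall}: all nodes of an infoset $I$ of player $i$ give her the same sequence, written $\sigma(I)$. A nonempty sequence is named by its last pair $Ia$. All players share one empty sequence $\emp$, and $\Sigma$ is the set of all sequences of all players.

A \emph{pure profile} chooses an action at every infoset. We record it in sequence form~\cite{vS} as $x\in\zo^\Sigma$, where $x[\sigma]=1$ if $x$ \emph{plays} $\sigma$, that is, chooses every action in $\sigma$. The vectors obtained are exactly the $0/1$ solutions of
\begin{equation}\label{eq:seq}
x[\emp]=1,\qquad x[\sigma(I)]=\sum_{a\in A_I}x[Ia]\quad\text{for every infoset }I.
\end{equation}
For a node $h$, put $x[h]:=\prod_j x[\sigma_j(h)]$ and $x_{-i}[h]:=\prod_{j\ne i}x[\sigma_j(h)]$. A \emph{correlated profile} is a distribution $\mu$ over pure profiles, and $\E$ denotes expectation over $x\sim\mu$.

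\subsection{Correlated Equilibria in Games}
\paragraph{Triggers} A \emph{trigger} $\tau$ of player $i$ consists of a location $\bar\tau$ and a sequence $s_\tau$. Her triggers $(\bar\tau,s_\tau)$ are
\begin{itemize}
\item for NFCCE, the single pair $(\text{root},\emp)$;
\item for EFCCE, the pairs $(J,\sigma(J))$, where $J$ is one of her infosets;
\item for EFCE, the pairs $(J,Ja)$, where $J$ is one of her infosets and $a\in A_J$.\footnote{Allowing $(\text{root},\emp)$ as an additional trigger changes nothing in what follows.}
\end{itemize}

\paragraph{Deviations} A \emph{continuation} $y$ for $\tau$ chooses an action at each infoset $I\succeq\bar\tau$ of player $i$. For a leaf $z\succeq\bar\tau$, let $y[z]\in\zo$ indicate that $y$ chooses all her actions on the path from $\bar\tau$ to $z$. In the \emph{deviation} $(\tau,y)$ she follows $x$, except that she switches to $y$ at $\bar\tau$ when $x[s_\tau]=1$. Only leaves below $\bar\tau$ are affected, so her expected gain is
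\begin{equation}\label{eq:gain}
\sum_{z\succeq\bar\tau}p(z)\,u_i(z)\,\E\Big[x[s_\tau]\big(y[z]\,x_{-i}[z]-x[z]\big)\Big].
\end{equation}

\begin{definition}
A correlated profile is an \emph{equilibrium} for a given concept if no deviation of that concept has positive gain. Given an objective $g$ on the leaves, an equilibrium is \emph{optimal} if it maximizes $\sum_z p(z)g(z)\E x[z]$ among all equilibria for that concept.
\end{definition}

\subsection{Public States and Information Complexity}
Join two nodes of the same layer if both precede a common infoset. The connected components of this graph are the \emph{public states}. By timeability, every infoset lies in a single public state. Joined nodes have joined or equal parents, so the parents of the nodes of a non-root public state lie in one public state, its \emph{parent}. The public states therefore form a tree.

\begin{definition}
The \emph{last infoset} $I_i(h)$ is the final infoset of player $i$ on the path to $h$, with $h$ included, if there is one. For a public state $P$, let $L(P):=\{I_i(h): h\in P,\ 1\le i\le n\}$. The \emph{information complexity} is $k:=\max_P|L(P)|$.
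\end{definition}

\section{Representing Correlated Profiles via Windows}\label{se:main}
Fix a solution concept, and set
\[
\beta:=b+1\ \text{ for NFCCE},\qquad \beta:=b+d-1\ \text{ for EFCCE},\qquad \beta:=bd\ \text{ for EFCE}.
\]

\begin{theorem}\label{th:main}
For every timeable game and every objective, an optimal equilibrium can be computed by solving a linear program with $O(N^2\beta^k)$ nonzero coefficients. The program can be written down in time $O^*(\beta^k)$.
\end{theorem}

\subsection{Windows and Views}
Each term of~\eqref{eq:gain} depends on the players' current sequences and on one trigger sequence. We keep track of just these coordinates.

\begin{definition}
The \emph{window} of an infoset $I$ of player $i$ is
\[
W(I):=\{\emp,\sigma(I)\}\ \cup\ \{Ia:a\in A_I\}\ \cup\ \{s_\tau:\tau\text{ is a trigger of $i$ with }\bar\tau\preceq I\}.
\]
A \emph{pattern} on $W(I)$ is a $0/1$ vector obtained by choosing some $\sigma\in W(I)\setminus\{\sigma(I)\}$ and setting to $1$ exactly the members of $W(I)$ that are prefixes of $\sigma$, including $\sigma$ itself.
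\end{definition}

By perfect recall, the infosets $J\preceq I$ of player $i$ form a chain, of length at most $d$. With $J$ ranging over this chain, the windows are as follows.
\begin{center}
\begin{tabular}{lll}
\toprule
Concept & $W(I)$ & Size at most\\
\midrule
NFCCE & $\{\emp,\sigma(I)\}\cup\{Ia:a\in A_I\}$ & $b+2$\\
EFCCE & $\{\sigma(J):J\preceq I\}\cup\{Ia:a\in A_I\}$ & $b+d$\\
EFCE & $\{\emp\}\cup\{Ja:J\preceq I,\ a\in A_J\}$ & $bd+1$\\
\bottomrule
\end{tabular}
\end{center}
In each row $|W(I)|\le\beta+1$, so \emph{a window has at most $\beta$ patterns}. This is the only case distinction in the proof.

\begin{lemma}\label{le:pattern}
Every pattern on $W(I)$ satisfies the equations of~\eqref{eq:seq} for $\emp$ and for $I$. Every pure profile restricts to a pattern on $W(I)$.
\end{lemma}
\begin{proof}
Consider the pattern given by $\sigma$. It assigns $1$ to $\emp$. If $\sigma=Ia$ for some $a$, both sides of the equation for $I$ equal $1$. Otherwise $\sigma$ differs from $\sigma(I)$ and is no longer than it, so both sides equal $0$.

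Given a pure profile $x$, let $\sigma$ be a longest member of $W(I)$ that $x$ plays. By~\eqref{eq:seq}, $\sigma\ne\sigma(I)$. Clearly $x$ plays every prefix of $\sigma$. Conversely, suppose that $x$ plays $Ja\in W(I)$. Then $\sigma$ ends at least as far down the chain as $J$, so it contains an action at $J$. That action is $a$, since $x$ chooses only one action at $J$. Hence $Ja$ is a prefix of $\sigma$.
\end{proof}

\begin{definition}
The \emph{bag} of a public state $P$ is $\Sigma_P:=\{\emp\}\cup\bigcup_{I\in L(P)}W(I)$. A \emph{view} of $P$ is a vector $v\in\zo^{\Sigma_P}$ with $v[\emp]=1$ that restricts to a pattern on $W(I)$ for every $I\in L(P)$.
\end{definition}

A view is determined by at most $k$ patterns. So $P$ has at most $\beta^k$ views, and we can list them by trying all combinations. By Lemma~\ref{le:pattern}, the restriction $x|_{\Sigma_P}$ of any pure profile is a view.

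\begin{lemma}\label{le:local}
Let $Q$ be a public state.
\begin{enumerate}
\item[(a)] If $h\in Q$, then $\Sigma_Q$ contains $\sigma_i(h)$ for every player $i$, and $s_\tau$ for every trigger with $\bar\tau\preceq h$.
\item[(b)] Every nonempty sequence in $\Sigma_Q$ has the form $Ia$ with $I\subseteq Q$, or lies in the bag of the parent of $Q$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Each of these sequences is empty or lies in $W(I_i(h))$, where $i$ is its owner.

(b) Let $I=I_i(h)$ with $h\in Q$. If $h\notin I$, then $I$ is also a last infoset of the parent of $h$, so all of $W(I)$ lies in the parent's bag. If $h\in I$, then $I\subseteq Q$. A nonempty member of $W(I)$ that is not of the form $Ia$ is either $\sigma(I)$ or the sequence of a trigger at an earlier infoset of $i$. In both cases it lies in the window of her previous infoset, which is a last infoset of the parent of $h$.
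\end{proof}

\begin{example}
Suppose that a player chooses between $\ell$ and $r$ at three successive infosets $J_1,J_2,I$, and that $\sigma(I)$ consists of $J_1\ell$ and $J_2\ell$. For NFCCE, $W(I)=\{\emp,J_2\ell,I\ell,Ir\}$. Its three patterns say that she plays $\ell$ at $I$, plays $r$ at $I$, or does not play to $I$. For EFCCE the window gains $J_1\ell$, which reveals where she left the path to $I$. For EFCE it also gains $J_1r$ and $J_2r$, which record the action by which she left. Some patterns come from no pure profile, such as the EFCE pattern given by $\emp$. They need not be removed, because the next lemma shows that they receive no weight.
\end{example}

\subsection{From Views to Correlated Profiles}
Give a nonnegative weight $\lambda_P(v)$ to each view $v$ of each public state $P$. Call $\lambda$ \emph{consistent} if, whenever $P$ is the parent of $Q$,
\begin{equation}\label{eq:cons}
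\sum_{v\text{ extends }w}\lambda_P(v)=\sum_{v\text{ extends }w}\lambda_Q(v)\qquad\text{for all }w\in\zo^{\Sigma_P\cap\Sigma_Q}.
\end{equation}
Let $\Lambda$ be the polytope of consistent $\lambda$ in which every $\lambda_P$ sums to $1$. We omit the equations in which both sums are empty.

\begin{lemma}\label{le:decomp}
We have $\lambda\in\Lambda$ if and only if there is a correlated profile $\mu$ under which $x|_{\Sigma_P}$ has distribution $\lambda_P$ for every $P$. Such a $\mu$ can be computed from $\lambda$ in time polynomial in $N$ and the size of $\lambda$.
\end{lemma}
\begin{proof}
If $\mu$ exists, both sides of~\eqref{eq:cons} equal the probability that $x$ extends $w$.

For the converse, let $\lambda$ be consistent and nonzero. Summing~\eqref{eq:cons} over $w$ shows that all the $\lambda_P$ have the same, positive, total weight. Going down the tree of public states, choose for each $Q$ a view $v_Q$ of positive weight that agrees with the parent's chosen view on their common sequences. By~\eqref{eq:cons}, such a view always exists. Define
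\[
x[\emp]:=1,\qquad x[Ia]:=v_Q[Ia]\quad\text{where $Q$ is the public state containing $I$.}
\]
By Lemma~\ref{le:local}(b) and induction from the root, $x|_{\Sigma_Q}=v_Q$ for every $Q$. So $x$ restricts to a pattern on every window, and by Lemma~\ref{le:pattern} it satisfies~\eqref{eq:seq}. Thus $x$ is a pure profile.

Give $x$ probability $\varepsilon:=\min_Q\lambda_Q(v_Q)$, and subtract $\varepsilon$ from each $\lambda_Q(v_Q)$. The remaining weights are nonnegative and consistent, and at least one more of them is zero. Repeat until all are zero. This takes at most one round per view, and if we started in $\Lambda$, the probabilities assigned sum to $1$.
\end{proof}

\subsection{Optimal Correlation via Views}
\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\lambda$ and $\mu$ be related as in Lemma~\ref{le:decomp}. If a function $f(x)$ depends only on the coordinates in $\Sigma_P$, then $\E f=\sum_v\lambda_P(v)f(v)$, a linear form in $\lambda$ with at most $\beta^k$ terms. By Lemma~\ref{le:local}(a), applied at each leaf, the objective is therefore linear in $\lambda$. So are, for each trigger $\tau$ of each player $i$ and each leaf $z\succeq\bar\tau$,
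\[
w_\tau(z):=p(z)u_i(z)\E\big[x[s_\tau]\,x_{-i}[z]\big]
\qquad\text{and}\qquad
o_\tau:=\sum_{z'\succeq\bar\tau}p(z')u_i(z')\E\big[x[s_\tau]\,x[z']\big].
\]
By~\eqref{eq:gain}, $\mu$ is an equilibrium if and only if
\begin{equation}\label{eq:inc}
\max_y\sum_{z\succeq\bar\tau}y[z]\,w_\tau(z)\le o_\tau\qquad\text{for every trigger }\tau.
\end{equation}

The maximum is computed by backward induction. Introduce a variable $t_\tau[I]$ for each infoset $I\succeq\bar\tau$ of player $i$. With $I$ ranging over these infosets, put
\[
U_\tau(\sigma):=\sum_{z\succeq\bar\tau:\ \sigma_i(z)=\sigma}w_\tau(z)\ +\sum_{I:\ \sigma(I)=\sigma}t_\tau[I],
\]
and consider the program
\begin{equation}\label{eq:lp}\tag{LP}
\left\{\begin{aligned}
\max_{\lambda\in\Lambda,\ t}\quad&\sum_z p(z)g(z)\E x[z]\\
\text{s.t.}\quad&t_\tau[I]\ge U_\tau(Ia)&&\text{for all $\tau$, $I$, and $a\in A_I$},\\
&U_\tau(\sigma_i(\bar\tau))\le o_\tau&&\text{for all }\tau.
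\end{aligned}\right.
\end{equation}
For fixed $\lambda$, the first family of constraints has a coordinatewise least solution, obtained by setting $t_\tau[I]=\max_aU_\tau(Ia)$ from the bottom up. By perfect recall, this $t_\tau[I]$ is the largest total of $w_\tau$ that a continuation from $I$ can collect. Hence $U_\tau(\sigma_i(\bar\tau))$ is then the maximum in~\eqref{eq:inc}. Since $U_\tau$ is nondecreasing in $t$, a point $\lambda\in\Lambda$ extends to a feasible solution exactly when~\eqref{eq:inc} holds. So every equilibrium gives a feasible solution of the same value, and Lemma~\ref{le:decomp} turns every feasible solution into an equilibrium of the same value.

It remains to count coefficients. There are at most $N$ public states, and~\eqref{eq:cons} has at most $2\beta^k$ terms in total for each parent and child. So $\Lambda$ and the objective contribute $O(N\beta^k)$ coefficients. There are at most $N$ triggers. For each of them, a leaf contributes at most $\beta^k$ terms to one $U_\tau(\sigma)$ and to $o_\tau$, and $t_\tau[I]$ occurs in $|A_I|+1$ constraints. The total is $O(N^2\beta^k)$. All coefficients can be read off the lists of views in time $O^*(\beta^k)$.
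\end{proof}

\begin{remark}
The depth entered only as a bound on the length of a chain of one player's infosets. So $d$ may be replaced by the largest number of moves that a single player makes along a path. The proof also applies to any mixture of the three kinds of trigger, with $\beta=\max_I|W(I)|-1$.
\end{remark}

\section{Analyzing the Size of the Correlation DAG}\label{se:dag}
\citet{ZFCS} phrase their theorem as a bound on a quantity $R^c$ attached to the augmented game $\Gamma^c$ of a concept $c$. We recall the parts of their definitions (Definitions~3.1, 4.1, and~4.2) that determine this quantity.

The game $\Gamma^c$ is timeable and has $N^c=\mathrm{poly}(N)$ nodes. Its mediator has one infoset for each infoset of $\Gamma$, so the mediator's pure strategies are the pure profiles $x$ of $\Gamma$. Consider a layer of $\Gamma^c$ in which the mediator moves.
\begin{enumerate}
\item[(i)] Each node $\eta$ of this layer carries a node $h$ of $\Gamma$, and at most one trigger $\tau$, which satisfies $\bar\tau\preceq h$. (A dummy node following a chance node carries what that chance node carries.) These nodes $h$ all lie in one layer of $\Gamma$, and descendants of $\eta$ carry nodes $h'\succeq h$.
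\item[(ii)] If $\eta$ carries no trigger, then $x$ plays to $\eta$ exactly when $x[h]=1$. If it carries a trigger $\tau$ of player $i$, then $x$ plays to $\eta$ exactly when $x[s_\tau]\,x_{-i}[h]=1$.
\item[(iii)] The node $\eta$ lies in the mediator's infoset $I$ exactly when $h\in I$ and $\eta$ carries no trigger of the owner of $I$.
\end{enumerate}
Two nodes in the same layer of $\Gamma^c$ are \emph{adjacent} if both precede a common infoset of the mediator. A \emph{belief} is a connected component of the graph induced on the nodes that some $x$ plays to, provided that it contains a decision node of the mediator. Finally, $R^c$ is the number of pairs $(B,\mathbf a)$, where $B$ is a belief and $\mathbf a$ chooses an action at each mediator infoset that meets $B$.

\begin{theorem}\label{th:dag}
$R^c\le N^c\beta^k$. In particular, $R^{\mathrm{NFCCE}}\le O^*((b+1)^k)$, $R^{\mathrm{EFCCE}}\le O^*((b+d-1)^k)$, and $R^{\mathrm{EFCE}}\le O^*((bd)^k)$.
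\end{theorem}
\begin{proof}
Fix $(B,\mathbf a)$ and a pure profile $x$ that gives rise to $B$. The actions at infosets meeting $B$ affect only deeper layers, so we may assume that $x$ chooses $\mathbf a$ there. Pick $\eta\in B$, and let $P$ be the public state of the node it carries. By (i), adjacent nodes carry joined or equal nodes, so every node of $B$ carries a node of $P$.

Among the nodes in the layer of $\eta$ that carry a node of $P$, the view $x|_{\Sigma_P}$ determines those that $x$ plays to, by (ii) and Lemma~\ref{le:local}(a). It therefore determines $B$, which is the component of $\eta$ among them. It also determines $\mathbf a$. Indeed, if $I$ meets $B$, then $I\subseteq P$, and $x[\sigma(I)]=1$ by (ii) and (iii); the chosen action is then the unique $a$ with $x[Ia]=1$. So $(B,\mathbf a)$ is determined by one of $N^c$ nodes and one of at most $\beta^k$ views.
\end{proof}

By (ii) and Lemma~\ref{le:local}(a), the probability that the mediator plays to a decision node $\eta$ and chooses a given action there is linear in $\lambda$. Hence the mediator's sequence-form polytope, denoted $\Xi^c$ in~\cite{ZFCS}, is a linear image of $\Lambda$.

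\section{Discussion: Relationship to Earlier Constructions}\label{se:discussion}
Placing consistent local distributions on the tree of public states is an idea of \citet{ZStree}, who used it for team games. That such distributions extend to a global one is classical~\cite{Vorobev,WJ}, and it underlies extended formulations for problems of bounded treewidth~\cite{KK}. Our proof of Lemma~\ref{le:decomp} is the usual decomposition of a flow into paths, applied to this setting. Counting possibilities separately for each last infoset comes from~\cite{ZFS,ZFCS}, and our patterns play the role of the cases listed in the proof in~\cite{ZFCS}. Linearizing the incentive constraints by best-response values follows~\cite{vSF,FBS}.

What is new here is the choice of bags. The bags of~\cite{ZStree} consist of nodes, and the beliefs of~\cite{ZFS} are sets of nodes. The bit $x[h]$ of a node is a product over the players. Once one player's factor vanishes, the other factors are lost, although~\eqref{eq:gain} needs them. The augmented game restores this information by copying each node once per trigger. With bags of sequences there is nothing to restore. A trigger costs at most one more coordinate in a window, and the equation for each infoset is checked inside its own window.

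The simplification has a price on individual instances. A view describes a whole public state, whereas beliefs may split it into independent parts. So~\eqref{eq:lp} can be larger than the program built from the correlation DAG, although the two obey the same worst-case bounds.

\section{Conclusions and Future Research}
We proved the parameterized bounds for optimal NFCCE, EFCCE, and EFCE by one argument in the original game, with the base of each bound read off from the size of a window. Two questions remain.
\begin{enumerate}
\item Optimal equilibria of two-player games with public chance can be found in polynomial time even when $k$ is large~\cite{FS,ZFCS}. Can bags that depend on the recommendations already made give an equally short proof of this, or cover all triangle-free games?
\item How does~\eqref{eq:lp} compare with the correlation DAG in practice, once views that come from no pure profile are removed?
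\end{enumerate}

\end{document}
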